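\documentclass{amsproc}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Co}{\mathcal C}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Multiplicity for $p$-Laplacians by iteration]{Sub and supersolutions, iteration and short proofs of multiplicity results for $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J92; Secondary 35A16, 35B05, 35J20}

\begin{document}

\begin{abstract}
We give short proofs of the existence, invariance and multiplicity theorems of Boureanu, Noris and Terracini for $p$-Laplace equations. The operator of the monotone iteration scheme lowers the energy, so its iterates can take the place of a pseudogradient flow. The third solution between two pairs of sub-supersolutions then comes from the connectedness of a segment. The same argument yields the four solutions theorem for every $p>1$, without deformation lemmas, degree theory or regularity theory.
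\end{abstract}

\maketitle

{\small{\bf Keywords:} $p$-Laplace operator, sub-supersolutions, invariant cones, monotone iteration, multiplicity, sign-changing solution.}

\section{Introduction}

This paper is concerned with multiple solutions of the problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
-\Delta_p u=f(x,u)\quad\text{in }\Omega,\\
u\in W:=W_0^{1,p}(\Omega),
\end{array}\right.
\end{equation}
where $p>1$ and $\Omega$ is a bounded regular domain of $\RR^N$, $N\geq2$. Put $p^\star=Np/(N-p)$ if $p<N$ and $p^\star=\infty$ otherwise. The hypotheses on $f\in C(\overline\Omega\times\RR)$ are those of Boureanu, Noris and Terracini \cite{BNT}:
\begin{itemize}
\item[$(f1)$] $|f(x,t)|\leq C(1+|t|^{q-1})$ for some $1<q<p^\star$;
\item[$(f2)$] $f(x,\cdot)$ is locally H\"older continuous with exponent $\theta=\min\{1,p-1\}$, uniformly in $x$;
\item[$(f3)$] for some $M>0$, the function $h(x,t)=f(x,t)+M|t|^{p-2}t$ is nondecreasing in $t$.
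\end{itemize}
Writing $F(x,t)=\int_0^tf(x,s)\,ds$, the energy is
\[
J(u)=\int_\Omega\Big(\frac{|\nabla u|^p}{p}-F(x,u)\Big)\,dx.
\]
The solutions of \eqref{eq:main} are the fixed points of the operator $K:W\to W$ given by
\begin{equation}\label{eq:K}
v=Ku\qquad\Longleftrightarrow\qquad-\Delta_pv+M|v|^{p-2}v=h(x,u)\quad\text{in }\Omega.
\end{equation}

For $p=2$, the existence of three solutions in presence of two pairs of sub-supersolutions goes back to Amann \cite{Amann}, who used the fixed point index. Variational versions are due to Hofer \cite{Hofer} and to De Figueiredo and Solimini \cite{DFS}. Conti, Merizzi and Terracini \cite{CMT} worked with invariant neighborhoods of cones in the Sobolev topology. For $p\neq2$, Bartsch and Liu \cite{BL} and Bartsch, Liu and Weth \cite{BLW} replace $K$ by a locally Lipschitz operator and integrate the resulting vector field. This construction is the basis of the min-max argument in \cite{BNT}, and it is still in use, see \cite{XQ}.

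Sign-changing solutions can also be reached by a second route, which is open for all $p>1$; see Carl and Perera \cite{CP} and, for instance, \cite{CM,MMP}. One finds a smallest positive and a largest negative solution, truncates the equation, and applies the mountain pass theorem. The trivial solution is then excluded by means of the path characterization of the second eigenvalue \cite{CFG} and the second deformation lemma. This route relies on $C^1$ regularity and on the Hopf lemma. It has the advantage of not requiring $(f3)$.

Our purpose is to prove the four main theorems of \cite{BNT} by simpler means. Condition $(f3)$ is normally used to make $K$ order preserving. It also says that $J$ is a difference of convex functionals, and this gives
\[
J(Ku)<J(u)\qquad\text{unless }Ku=u.
\]
So there is no need to build a flow: one can iterate $K$. If a segment joins two disjoint invariant open sets, then the orbit of one of its points avoids both sets, and it accumulates at a new solution. This one observation gives both the three and the four solutions theorem. We use no pseudogradient field, Palais--Smale sequence, min-max level, degree or regularity theorem.

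The ingredients have a history. The decrease of the energy is the principle behind the algorithm for differences of convex functions \cite{PL}. For $p$-Laplace eigenvalues, a similar monotonicity drives the inverse iterations of \cite{HL} and of \cite{BG}, where sign-changing eigenfunctions are obtained. The passage from orbits to fixed points is LaSalle's invariance principle \cite{LaSalle}. The idea of looking for critical points outside two open basins of attraction belongs to the method of invariant sets of descending flow of Liu and Sun \cite{LS}. What we add is the combination of these ideas for the map $K$ itself, together with direct proofs of the required invariance properties.

\section{Statement of the main results}

Differential inequalities are understood weakly, and inequalities between functions hold almost everywhere. We write $u^\pm=\max\{\pm u,0\}$, $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, and $\|u\|=\|\nabla u\|_p$. Distances in $W$ refer to $\|\cdot\|$.

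\begin{definition}
A function $\alpha\in W^{1,p}(\Omega)$ is a subsolution if $\alpha^+\in W$ and $-\Delta_p\alpha\leq f(x,\alpha)$. It is strict, with remainder $a$, if moreover $\alpha\in L^\infty(\Omega)$ and $-\Delta_p\alpha=f(x,\alpha)-a$ with $0<a\in L^p(\Omega)$. Supersolutions $\beta$ and their remainders are defined symmetrically.
\end{definition}

We consider the cones
\[
\Co_\alpha=\{u\in W:\ u\geq\alpha\},\qquad\Co^\beta=\{u\in W:\ u\leq\beta\},
\]
and we denote their open $\ep$-neighborhoods in $W$ by $\Co_{\alpha,\ep}$ and $\Co^{\beta,\ep}$. The first result is \cite[Theorem 2.2]{BNT}.

\begin{theorem}\label{thm:order}
Assume $(f1)$ and $(f3)$. Let $\alpha\leq\beta$ be a subsolution and a supersolution. Then $J$ attains its minimum on $\Co_\alpha\cap\Co^\beta$, and every minimizer solves \eqref{eq:main}.
\end{theorem}

\begin{definition}[\cite{CMT,BNT}]
The cone $\Co_\alpha$ is strictly $K$-invariant if $K(\Co_{\alpha,\ep})\subset\Co_{\alpha,\ep/2}$ for all small $\ep>0$. It is locally $K$-invariant if, for each bounded $X\subset W$, one has $K(\Co_{\alpha,\ep}\cap X)\subset\Co_{\alpha,\ep/2}$ for all small $\ep>0$. The same terms apply to $\Co^\beta$.
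\end{definition}

Next comes the abstract multiplicity result, \cite[Theorem 2.5]{BNT}.

\begin{theorem}\label{thm:three}
Assume $(f1)$ and $(f3)$. Let $\alpha_1,\alpha_2$ be subsolutions and $\beta_1,\beta_2$ supersolutions with
\[
\alpha_1\leq\beta_1,\qquad\alpha_2\leq\beta_2,\qquad\alpha_1\leq\beta_2,
\]
and with $\beta_1<\alpha_2$ on a set of positive measure. If $\Co^{\beta_1}$ and $\Co_{\alpha_2}$ are locally $K$-invariant, then \eqref{eq:main} has three distinct solutions
\[
u_1\in\Co_{\alpha_1}\cap\Co^{\beta_1},\qquad u_2\in\Co_{\alpha_2}\cap\Co^{\beta_2},\qquad u_3\in(\Co_{\alpha_1}\cap\Co^{\beta_2})\setminus(\Co_{\alpha_2}\cup\Co^{\beta_1}).
\]
\end{theorem}

The inequality $\alpha_1\leq\beta_2$ is not written in \cite{BNT}. Nothing is lost by assuming it, since the conclusion $\alpha_1\leq u_3\leq\beta_2$ implies it. Remark \ref{rem:example} shows that it cannot be omitted.

The invariance can be checked through the integrability conditions of \cite[Theorem 2.6]{BNT}. In case (i) below only local invariance is stated there.

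\begin{theorem}\label{thm:cones}
Assume $(f1)$--$(f3)$, and let $\alpha$ be a strict subsolution with remainder $a$. Then $\Co_\alpha$ is strictly $K$-invariant in each of the following cases:
\begin{itemize}
\item[(i)] $2N/(N+2)\leq p<2$ and $a^{-(2-p)/(p-1)}\in L^{p^\star/(p^\star-2)}(\Omega)$, this space being $L^\infty(\Omega)$ when $p^\star=2$;
\item[(ii)] $p=2$;
\item[(iii)] $p>2$ and $\int_\Omega a^{-r}\,dx<\infty$, where $r=(p-2)N/p$ if $p<N$, $r>p-2$ if $p=N$, and $r=p-2$ if $p>N$.
\end{itemize}
The same holds for strict supersolutions.
\end{theorem}

Finally, let $\lambda_1<\lambda_2$ be the two smallest Dirichlet eigenvalues of $-\Delta_p$, and consider the conditions
\begin{itemize}
\item[$(f4)$] $f(x,t)/(|t|^{p-2}t)\leq\mu$ for $|t|>R$, with $0<\mu<\lambda_1$ and $R>0$;
\item[$(f5)$] $f(x,t)/(|t|^{p-2}t)\to\lambda\in(\lambda_2,\infty)$ as $t\to0$, uniformly in $x$.
\end{itemize}

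\begin{theorem}\label{thm:four}
Let $p>1$ and assume $(f3)$--$(f5)$. Then \eqref{eq:main} has the trivial solution, a positive solution, a negative solution and a sign-changing solution.
\end{theorem}

This contains \cite[Theorem 2.7]{BNT}, where one also requires $(f2)$, a lower bound on $p$ in terms of $N$ and, for $p>2$, the differentiability of $f(x,\cdot)$ near $0$. In view of \cite{CP,CM,MMP}, we claim novelty for the proof and not for the range of $p$. The proof uses only Section \ref{sec:prelim} and Lemma \ref{lem:sep}.

\section{Preliminaries}\label{sec:prelim}

From now on $(f1)$ and $(f3)$ are in force. After increasing $q$, we may suppose $p<q<p^\star$. The letter $C$ stands for varying positive constants, and we set
\[
m=\max\{p,2\},\qquad A(\xi)=|\xi|^{p-2}\xi.
\]
Recall the elementary inequality $(A(\xi)-A(\eta))\cdot(\xi-\eta)\geq c_p(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$, where $c_p>0$ (see \cite[Lemma 2.1]{Damascelli}). Let $G\subset\Omega$ be measurable and $\xi,\eta\in L^p(G;\RR^N)$. Integrating, and using H\"older's inequality if $p<2$, we get
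\begin{equation}\label{eq:mon}
\|\xi-\eta\|_{L^p(G)}^m\leq C\big(\|\xi\|_{L^p(G)}+\|\xi-\eta\|_{L^p(G)}\big)^{m-p}\int_G(A(\xi)-A(\eta))\cdot(\xi-\eta)\,dx.
\end{equation}

Put $\Phi(v)=(\|v\|^p+M\|v\|_p^p)/p$. The operator $K$ is well defined, since $Ku$ is the unique minimizer of the strictly convex and coercive functional
\[
v\mapsto\Phi(v)-\int_\Omega h(x,u)v\,dx.
\]

\begin{lemma}\label{lem:K}
The operator $K$ has the following properties.
\begin{itemize}
\item[(i)] If $Ku\neq u$, then $J(Ku)<J(u)$.
\item[(ii)] If $u_n\rightharpoonup u$ in $W$, then $Ku_n\to Ku$ in $W$.
\item[(iii)] $K(\Co_\alpha)\subset\Co_\alpha$ for every subsolution $\alpha$, and $K(\Co^\beta)\subset\Co^\beta$ for every supersolution $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v=Ku$.

(i) The function $H(x,t)=\int_0^th(x,s)\,ds$ is convex in $t$, and $J(u)=\Phi(u)-\int_\Omega H(x,u)\,dx$. If $v\neq u$, the minimality of $v$ gives
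\[
\Phi(v)-\Phi(u)<\int_\Omega h(x,u)(v-u)\,dx\leq\int_\Omega\big(H(x,v)-H(x,u)\big)\,dx.
\]

(ii) By $(f1)$ and Rellich's theorem, $\delta_n=\|h(\cdot,u_n)-h(\cdot,u)\|_{q'}\to0$. Subtract the equations for $Ku_n$ and $v$, and test with $Ku_n-v$. By \eqref{eq:mon}, the numbers $t_n=\|Ku_n-v\|$ satisfy $t_n^{m-1}\leq C(\|v\|+t_n)^{m-p}\delta_n$. As $m-p<m-1$, this forces $t_n\to0$.

(iii) Let $u\geq\alpha$ and $z=(\alpha-v)^+\in W$. Testing with $z$ and using the monotonicity of $A$, we find
\[
M\int_\Omega(|\alpha|^{p-2}\alpha-|v|^{p-2}v)z\,dx\leq\int_\Omega\big(h(x,\alpha)-h(x,u)\big)z\,dx\leq0.
\]
Hence $z=0$. Supersolutions are treated symmetrically.
\end{proof}

We call a set $X\subset W$ \emph{invariant} if $K(X)\subset X$. By Lemma \ref{lem:K}, the cones and the sublevel sets of $J$ are invariant, and so are their intersections.

\begin{lemma}\label{lem:orbit}
Every nonempty, closed, bounded invariant set $X\subset W$ contains a solution of \eqref{eq:main}.
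\end{lemma}

\begin{proof}
Take $u\in X$. By Lemma \ref{lem:K} (ii), some subsequence $K^{n_j}u$ of its orbit converges to a point $v\in X$, and then $K^{n_j+1}u\to Kv$. The sequence $J(K^nu)$ is monotone, so $J(v)$ and $J(Kv)$ both equal its limit. Lemma \ref{lem:K} (i) gives $Kv=v$.
\end{proof}

We shall compare the distance from a cone with a truncation. If $W$ embeds in $L^s(\Omega)$, then
\begin{equation}\label{eq:dist}
\|(\alpha-u)^+\|_s\leq C\dist(u,\Co_\alpha),\qquad\dist(u,\Co_\alpha)\leq\|(\alpha-u)^+\|.
\end{equation}
Indeed, $(\alpha-u)^+\leq|y-u|$ for every $y\in\Co_\alpha$, and $u+(\alpha-u)^+\in\Co_\alpha$. The analogous inequalities hold for $\Co^\beta$.

Two classical facts are needed for Theorem \ref{thm:four}. The first is that a Dirichlet eigenfunction of $-\Delta_p$ with eigenvalue larger than $\lambda_1$ changes sign \cite{Anane,Lindqvist}. The second is a weak form of the strong maximum principle. For completeness we recall its proof, which is the usual logarithmic estimate (see \cite{Trudinger}).

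\begin{lemma}\label{lem:pos}
If $v\in W\setminus\{0\}$, $v\geq0$ and $-\Delta_pv+Mv^{p-1}\geq0$, then $v>0$ a.e.
\end{lemma}

\begin{proof}
Let $\tau>0$, $\ell_\tau=\log(1+v/\tau)$ and $0\leq\eta\in C_c^\infty(\Omega)$. Testing with $\eta^p(v+\tau)^{1-p}$ and using Young's inequality, we obtain
\[
\int_\Omega\eta^p|\nabla\ell_\tau|^p\,dx\leq C\int_\Omega(|\nabla\eta|^p+\eta^p)\,dx,
\]
with $C$ independent of $\tau$. Suppose that $v$ vanishes on a subset of positive measure of a ball $B\Subset\Omega$. Then Poincar\'e's inequality bounds $\ell_\tau$ in $L^p(B)$, and letting $\tau\to0$ shows that $v=0$ a.e.\ in $B$. Since $\Omega$ is connected, the claim follows.
\end{proof}

\section{A minimizer between ordered sub-supersolutions}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The set $\Co_\alpha\cap\Co^\beta$ is closed and convex, and it contains $\alpha^+-\beta^-$. Its elements satisfy $|u|\leq|\alpha|+|\beta|\in L^q(\Omega)$, so that
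\begin{equation}\label{eq:coercive}
J(u)\geq\|u\|^p/p-C\qquad\text{on }\Co_\alpha\cap\Co^\beta.
\end{equation}
Being weakly lower semicontinuous, $J$ has a minimizer $u$ in this set. The set also contains $Ku$, so $J(Ku)\geq J(u)$. By Lemma \ref{lem:K} (i), $Ku=u$.
\end{proof}

\section{A third solution in presence of two pairs of sub-supersolutions}

The next lemma, a discrete counterpart of the argument of \cite{LS}, replaces the mountain pass theorem.

\begin{lemma}\label{lem:sep}
Let $X\subset W$ be closed, bounded and invariant. Let $U,V\subset X$ be disjoint, invariant and open in $X$. If some segment $\Gamma\subset X$ meets both $U$ and $V$, then $X\setminus(U\cup V)$ contains a solution of \eqref{eq:main}.
\end{lemma}

\begin{proof}
Let $U^*$ be the set of those $u\in X$ such that $K^nu\in U$ for some $n\geq0$, and define $V^*$ likewise. These sets are open in $X$, because $K$ is continuous. They are disjoint, because an orbit which enters $U$ or $V$ stays there. Both meet the connected set $\Gamma$, so they cannot cover it. Thus $X\setminus(U^*\cup V^*)$ is nonempty, closed and bounded. It is invariant by construction, and Lemma \ref{lem:orbit} applies.
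\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The solutions $u_1$ and $u_2$ are given by Theorem \ref{thm:order}. Take any $e$ in the convex set $\Co_{\alpha_1}\cap\Co^{\beta_2}$. This set contains $\min\{e,\beta_1\}$ and $\max\{e,\alpha_2\}$, and hence the segment $\Gamma$ joining them. Put
\[
X=\{u\in\Co_{\alpha_1}\cap\Co^{\beta_2}:\ J(u)\leq\max_\Gamma J\},\qquad U=X\cap\Co^{\beta_1,\ep},\qquad V=X\cap\Co_{\alpha_2,\ep}.
\]
The set $X$ is closed and invariant, and it is bounded by \eqref{eq:coercive}. For small $\ep$, the sets $U$ and $V$ are invariant by hypothesis. They are also disjoint for small $\ep$, since by \eqref{eq:dist} any $u\in\Co^{\beta_1,\ep}\cap\Co_{\alpha_2,\ep}$ would give
\[
0<\|(\alpha_2-\beta_1)^+\|_p\leq\|(\alpha_2-u)^+\|_p+\|(u-\beta_1)^+\|_p\leq C\ep.
\]
One endpoint of $\Gamma$ lies in $U$ and the other in $V$. Lemma \ref{lem:sep} provides $u_3$. The three solutions are distinct because $\Co^{\beta_1}\cap\Co_{\alpha_2}=\emptyset$.
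\end{proof}

\begin{remark}\label{rem:example}
The inequality $\alpha_1\leq\beta_2$ does not follow from the remaining hypotheses, even in the form given in \cite{BNT}. Let $p=2$ and let $\Omega$ be the unit ball. Take a nonzero $g\in C_c^\infty(\Omega\setminus\{x_1=0\})$, odd in $x_1$ and nonnegative for $x_1>0$. The solution $\varphi\in W$ of $-\Delta\varphi+\varphi=g$ has the sign of $x_1$, so $|\varphi|\geq2\delta$ on the support of $g$ for some $\delta>0$. Set
\[
f(x,t)=|g(x)|\max\{-1,\min\{t/\delta,1\}\}-t.
\]
Then $(f1)$--$(f3)$ hold, $f$ is odd in $t$, and $f(x,\varphi\pm\delta)=-\Delta\varphi\mp\delta$. Consequently
\[
\alpha_1=\varphi-\delta<\beta_1=\varphi+\delta,\qquad\alpha_2=-\varphi-\delta<\beta_2=-\varphi+\delta
\]
are two pairs of strict sub-supersolutions. All four cones are strictly $K$-invariant by Theorem \ref{thm:cones}, and $\beta_1<\alpha_2$ where $\varphi<-\delta$. However, $\alpha_1>\beta_2$ where $\varphi>\delta$, so $\Co_{\alpha_1}\cap\Co^{\beta_2}$ is empty.
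\end{remark}

\section{Invariant neighborhoods of the cones}

As in \cite{CMT,BNT}, we test with a truncation and exploit the remainder. A single application of H\"older's inequality then covers all exponents except $p=2N/(N+2)$, which needs one more truncation.

\begin{proof}[Proof of Theorem \ref{thm:cones}]
By symmetry we only consider $\alpha$. Set $\kappa=|p-2|/\theta$, so that $\theta(1+\kappa)=m-1$. In each of the cases (i)--(iii) there is $s\in[m,\infty]$ with
\[
s\geq q,\qquad W\hookrightarrow L^s(\Omega),\qquad a^{-\kappa}\in L^\sigma(\Omega),\quad\text{where }\frac1\sigma=1-\frac ms.
\]
Namely, take $s=p^\star$ if $p<N$, a large finite $s$ if $p=N$, and $s=\infty$ if $p>N$. We replace $a$ by $\min\{a,1\}$. This preserves the integrability condition and the inequality $-\Delta_p\alpha\leq f(x,\alpha)-a$.

For $u\in W$ put
\[
d=\dist(u,\Co_\alpha),\quad w=(\alpha-u)^+,\quad z=(\alpha-Ku)^+,\quad g=\big(h(\cdot,\alpha)-h(\cdot,u)-a\big)^+.
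\]
By \eqref{eq:dist} we have $\|w\|_s\leq Cd$, and it suffices to prove that $\|z\|=o(d)$ as $d\to0$, uniformly in $u$. The case $d=0$ is Lemma \ref{lem:K} (iii).

Subtract the equation for $Ku$ from the inequality for $\alpha$, and test with $z_k=(z-k)^+$, $k\geq0$. By \eqref{eq:mon} with $G=\{z>k\}$,
\begin{equation}\label{eq:test}
\|z_k\|^m\leq C\big(\|\nabla\alpha\|_{L^p(\{z>k\})}+\|z_k\|\big)^{m-p}\int_\Omega gz_k\,dx.
\end{equation}
Since $\alpha$ is bounded, $(f1)$--$(f3)$ give $L\geq1$ such that $h(\cdot,\alpha)-h(\cdot,u)$ is at most $Lw^\theta$ where $w\leq1$, and at most $Lw^{q-1}$ where $w>1$. Hence $g$ vanishes outside $E=\{Lw^\theta>a\}$. On $E$ we have $w^\theta\leq w^\theta(Lw^\theta/a)^\kappa$, and therefore
\[
g\leq Ca^{-\kappa}\chi_E\,w^{m-1}+Lw^{q-1}\chi_{\{w>1\}}.
\]
H\"older's inequality and $q\leq s$ now yield
\begin{equation}\label{eq:g}
\|g\|_{s'}\leq C\|a^{-\kappa}\chi_E\|_\sigma\,d^{m-1}+Cd^{s-1}.
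\end{equation}
For $s=\infty$ the last term is absent, because $w\leq1$ when $d$ is small. In particular $\|g\|_{s'}\to0$ as $d\to0$. Taking $k=0$ in \eqref{eq:test} gives $\|z\|^{m-1}\leq C(1+\|z\|)^{m-p}\|g\|_{s'}$. Since $m-p<m-1$, for small $d$ the norm $\|z\|$ is bounded, and so
\begin{equation}\label{eq:z}
\|z\|^{m-1}\leq C\|g\|_{s'}.
\end{equation}

Suppose first that $s>m$, so that $\sigma<\infty$. For every $\tau>0$,
\[
|E|\leq|\{a\leq\tau\}|+|\{Lw^\theta>\tau\}|.
\]
As $a>0$ a.e., this shows that $|E|\to0$ as $d\to0$. Thus $\|a^{-\kappa}\chi_E\|_\sigma\to0$, and \eqref{eq:g}, \eqref{eq:z} give $\|z\|=o(d)$.

There remains the case $s=m$, which means $p<2=p^\star$ and $1/a\in L^\infty(\Omega)$. Here \eqref{eq:g} and \eqref{eq:z} give $\|g\|_2+\|z\|\leq Cd$. On $E$ the function $w$ is bounded below by a positive constant. Hence $|E|\leq Cd^2$ and $\|g\|_1\leq|E|^{1/2}\|g\|_2\leq Cd^2$. Choose $k=\sqrt d$. Then $|\{z>k\}|\leq Cd$ and $\|z_k\|\leq Cd$, so the bracket in \eqref{eq:test} tends to zero, and we obtain $\|z_k\|=o(d)$. Finally, we use \eqref{eq:test} at level $0$ and the bound $z\leq k+z_k$:
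\[
\|z\|^2\leq C\int_\Omega gz\,dx\leq C\big(\sqrt d\,\|g\|_1+\|g\|_2\|z_k\|_2\big)=o(d^2).\qedhere
\]
\end{proof}

\section{The four solutions theorem}

No auxiliary sub-supersolutions are needed here. We apply Lemma \ref{lem:sep} in a negative sublevel set of $J$, which excludes the trivial solution from the start.

\begin{proof}[Proof of Theorem \ref{thm:four}]
By $(f5)$ and continuity, $f(x,0)=0$, so $0$ is a solution. By $(f3)$, $h(x,t)t\geq0$. Together with $(f4)$, $(f5)$ and continuity, this gives
\begin{equation}\label{eq:growth}
|f(x,t)|+|h(x,t)|\leq C|t|^{p-1}\qquad\text{for all }t.
\end{equation}
In particular $(f1)$ holds. Moreover, $(f4)$ gives $J(u)\geq(1-\mu/\lambda_1)\|u\|^p/p-C$, so $J$ is coercive.

\smallskip
\emph{Step 1: a segment of negative energy.} Let $\phi$ be an eigenfunction for $\lambda_2$. Then $\phi^\pm\neq0$, and testing with $\phi^\pm$ gives $\|\phi^\pm\|^p=\lambda_2\|\phi^\pm\|_p^p$. By $(f5)$, \eqref{eq:growth} and dominated convergence,
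\[
\lim_{t\to0^+}t^{-p}J(\pm t\phi^\pm)=\frac{\lambda_2-\lambda}{p}\|\phi^\pm\|_p^p<0.
\]
Fix $\tau>0$ such that $J(\pm t\phi^\pm)<0$ for $0<t\leq\tau$, and let $\Gamma$ be the segment from $\tau\phi^+$ to $-\tau\phi^-$. Since $\phi^+\phi^-=0$, we have
\[
J\big((\tau-t)\phi^+-t\phi^-\big)=J\big((\tau-t)\phi^+\big)+J(-t\phi^-)<0\qquad\text{for }0\leq t\leq\tau.
\]
Hence $c=\max_\Gamma J<0$. The set $X=\{u\in W:J(u)\leq c\}$ is bounded, weakly closed and invariant. It contains $\Gamma$ and does not contain $0$.

\smallskip
\emph{Step 2: solutions of constant sign.} If $u\in X$ and $u\geq0$, then $Ku\in X$, $Ku\geq0$ and $h(x,u)\geq0$. By Lemma \ref{lem:pos},
\begin{equation}\label{eq:pos}
u\in X,\ u\geq0\qquad\Longrightarrow\qquad Ku>0\ \text{ a.e.}
\end{equation}
Lemma \ref{lem:orbit}, applied to $\{u\in X:u\geq0\}$, thus gives a positive solution. A negative one is found in the same way.

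\smallskip
\emph{Step 3: a sign-changing solution.} Consider the relatively open sets
\[
U=\{u\in X:\ \|u^-\|_p<\ep\},\qquad V=\{u\in X:\ \|u^+\|_p<\ep\}.
\]
Each contains an endpoint of $\Gamma$. They are disjoint for small $\ep$, because $-C\|u\|_p^p\leq J(u)\leq c<0$ on $X$.

We claim that $\|(Ku)^-\|_p\leq\|u^-\|_p$ whenever $u\in X$ and $\|u^-\|_p$ is small enough. Otherwise there are $u_n\in X$ with $\|u_n^-\|_p\to0$ such that $z_n=(Ku_n)^-$ satisfies $\|z_n\|_p>\|u_n^-\|_p$. Along a subsequence, $u_n\rightharpoonup u\in X$ with $u\geq0$. Then $Ku_n\to Ku$ in $W$, and \eqref{eq:pos} implies $|\{z_n>0\}|\to0$. Test the equation for $Ku_n$ with $-z_n$. Using $h(x,t)t\geq0$, \eqref{eq:growth}, and the inequalities of H\"older and Sobolev, we get
\[
\|z_n\|^p\leq C\int_\Omega(u_n^-)^{p-1}z_n\,dx\leq C\|z_n\|_p^p\leq C|\{z_n>0\}|^{1-p/q}\|z_n\|^p.
\]
Since $z_n\neq0$, this is impossible for large $n$, and the claim is proved.

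It follows that $U$ is invariant for small $\ep$, and by symmetry so is $V$. Lemma \ref{lem:sep} gives a solution $u$ with $\|u^+\|_p\geq\ep$ and $\|u^-\|_p\geq\ep$.
\end{proof}

\end{document}
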